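\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C^{\prime}}
\newcommand{\D}{\mathbb D}
\newcommand{\Min}{\mathbb L^3}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\ISU}{{\rm SU}_{1,1}^{\prime}}
\newcommand{\isu}{\mathfrak{su}_{1,1}^{\prime}}
\newcommand{\ip}{i^{\prime}}
\newcommand{\U}{\mathcal U}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The Gauss map of timelike surfaces in $\Nil$]{An elementary proof of the
Gauss map characterization of timelike minimal surfaces in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
A theorem of Kiyohara and Kobayashi characterizes non-vertical timelike minimal
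surfaces in the Lorentzian Heisenberg group by a family of flat connections and by
the harmonicity of the normal Gauss map. A short self-contained proof is given,
without spinors, Lax pairs or stereographic coordinates. It rests on two
first-order vector identities which hold for arbitrary mean curvature. In
particular, a surface with harmonic normal Gauss map is shown to be minimal, an
implication which the original argument does not cover.
\end{abstract}
\maketitle

\section{Introduction}
Minimal surfaces in the three-dimensional Heisenberg group $\Nil$ are closely tied
to harmonic maps. For the left-invariant Riemannian metric, the normal Gauss map of
a non-vertical minimal surface is harmonic into the hyperbolic plane, see Daniel
\cite{Daniel}. Dorfmeister, Inoguchi and Kobayashi \cite{DIK} built a loop group
method on this fact, using the Abresch--Rosenberg differential \cite{AR} and the
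spinors of Berdinsky and Taimanov \cite{BT}. The same harmonicity can be read off
from Lee's duality \cite{Lee} with constant mean curvature surfaces in Minkowski
space, as Manzano \cite{Manzano} has recently done.

For timelike surfaces and the Lorentzian metric with spacelike center, the
corresponding result is the main theorem of Kiyohara and Kobayashi
\cite[Theorem 3.2]{KK}. It says that minimality, the flatness of a certain family of
connections, and the harmonicity of the normal Gauss map into the de Sitter two
sphere are equivalent. Their proof goes through para-complex spinors, a nonlinear
Dirac equation, a Lax pair with its compatibility conditions, and the zero curvature
description of harmonic maps. Akamine and Kiyohara \cite[Section 2]{AK} reproved
that minimality implies harmonicity by a computation in a stereographic coordinate,
and they construct a minimal surface from a harmonic map. Neither argument shows
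that a \emph{given} surface with harmonic Gauss map is minimal, see
Remark \ref{rm:converse}, and we have not found a proof of this implication
elsewhere.

In this paper we will prove the whole theorem directly from the Gauss formulas. We
multiply the vertical component of $f^{-1}f_z$ by the para-complex unit and call
the resulting vector $\Psi$. For a minimal surface this device is known: $\Psi$ is
the derivative of the dual constant mean curvature surface, \cite{KK, Kiyohara, AK}.
Our point is to use $\Psi$ for \emph{arbitrary} mean curvature, when no dual surface
exists. It still satisfies two simple identities, Lemma \ref{lem:key}. For a minimal
surface they give harmonicity in one line and flatness by one cross differentiation.
If the Gauss map is harmonic and the mean curvature is not zero, they produce local
coordinates in which a closed $1$-form has rational coefficients in one variable,
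and the leading terms give a contradiction.

Section \ref{sc:surfaces} fixes the notation, and the theorem is proved in
Section \ref{sc:minimal}. An example is given in Section \ref{sc:example}, and
Appendix \ref{sc:dictionary} matches our definitions with those of \cite{KK}. The
loop group construction in the later sections of \cite{KK} is not discussed here.

\section{Timelike surfaces in $\Nil$}\label{sc:surfaces}
In this section we will collect the definitions and the Gauss formulas. All maps
are smooth.

\subsection{$\Nil$ with a Lorentzian metric}
We regard $\Nil$ as $\R^3$ with the left-invariant coframe $(dx_1,dx_2,\omega)$ and
the metric
\[
 -dx_1^2+dx_2^2+\omega^2,\qquad \omega=dx_3+\tfrac12(x_2\,dx_1-x_1\,dx_2).
\]
The coframe identifies each tangent space with the Minkowski space $\Min$, with
standard basis $e_1,e_2,e_3$ and products
\[
 \langle X,Y\rangle=-X_1Y_1+X_2Y_2+X_3Y_3,\qquad
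 \langle X\times Y,Z\rangle=\det(X,Y,Z).
\]
By the Koszul formula, the Levi-Civita derivative of a left-invariant field $Y$ in
the direction $X$ is
\begin{equation}\label{eq:Gamma}
 \Gamma(X,Y)=\tfrac12\,(-X_2Y_3-X_3Y_2,\ -X_1Y_3-X_3Y_1,\ X_1Y_2-X_2Y_1).
\end{equation}

\subsection{Para-complex structure}
Let $\C=\R\oplus\R\ip$ with $(\ip)^2=1$. For $z=x+\ip y$ put $\bar z=x-\ip y$,
$\partial_z=\frac12(\partial_x+\ip\partial_y)$ and
$\partial_{\bar z}=\frac12(\partial_x-\ip\partial_y)$. The products above are
extended $\C$-bilinearly. The Hodge operator is given by $*dz=\ip dz$ and
$*d\bar z=-\ip d\bar z$, so that $**=1$. A real $1$-form
$\rho\,dz+\bar\rho\,d\bar z$ is closed exactly when $\rho_{\bar z}$ is real.

\subsection{Structure equations}
Let $\D\subset\C$ be a domain and $f:\D\to\Nil$ a conformal timelike immersion with
induced metric $e^u dz\,d\bar z$. Write $\Phi=f^{-1}f_z=(\phi_1,\phi_2,\phi_3)$, and
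let $N=e^{-u}(f^{-1}f_x)\times(f^{-1}f_y)$ be the left-translated unit normal. Then
\[
 \langle\Phi,\Phi\rangle=\langle\Phi,N\rangle=0,\qquad
 \langle\Phi,\bar\Phi\rangle=\tfrac12e^u,\qquad
 \bar\Phi\times\Phi=\tfrac{\ip}2e^uN .
\]
Pairing with the basis $\Phi,\bar\Phi,N$ shows that $N\times\Phi=-\ip\Phi$. The third
components of the two cross products, and the expansion of $e_3$ in this basis, give
\begin{gather}
 \bar\phi_1\phi_2-\bar\phi_2\phi_1=\tfrac{\ip}2e^uN_3,\qquad
 N_1\phi_2-N_2\phi_1=-\ip\phi_3,\label{eq:cross}\\
 \bar\phi_3\Phi+\phi_3\bar\Phi=\tfrac12e^u(e_3-N_3N).\label{eq:e3}
\end{gather}
The mean curvature $H$ and the Hopf differential $A\,dz^2$ are defined by the Gauss
formulas
\begin{equation}\label{eq:Gauss}
 \Phi_{\bar z}+\Gamma(\bar\Phi,\Phi)=\tfrac12e^uHN,\qquad
 \Phi_z+\Gamma(\Phi,\Phi)=u_z\Phi+AN .
\end{equation}
The \emph{support function} $h$, the \emph{Dirac potential} $\U$ and the
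\emph{Abresch--Rosenberg differential} $B\,dz^2$ are defined by
\[
 h=-e^{u/2}N_3,\qquad \U=-\tfrac12He^{u/2}+\tfrac{\ip}4h,\qquad
 4B=(2H-\ip)A-\phi_3^2 .
\]
The surface is called \emph{non-vertical} if $h$ has no zeros.

\section{Timelike minimal surfaces in $\Nil$}\label{sc:minimal}
In this section we will derive the two identities and deduce the theorem from them.

\subsection{The normal Gauss map}
Let $f$ be non-vertical. Its \emph{normal Gauss map}, as a map into the de Sitter two
sphere, is
\[
 G=-\frac1{N_3}(N_2,N_1,1):\D\to
 \mathbb S^2_1=\{X\in\Min\mid\langle X,X\rangle=1\}.
\]
It is \emph{Lorentz harmonic} if $G_{z\bar z}$ is normal to $\mathbb S^2_1$, that is,
if $G\times G_{z\bar z}=0$. We set
\[
 \Psi=(\phi_1,\phi_2,\ip\phi_3),\qquad \tilde N=(N_1,N_2,\ip N_3),\qquad
 \kappa=\frac{2H}{N_3^2}.
\]
From \eqref{eq:cross}, the third component of \eqref{eq:e3} and
$\langle\Phi,N\rangle=0$ we get
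\begin{equation}\label{eq:products}
\begin{gathered}
 \langle\Psi,\Psi\rangle=\langle\Psi,G\rangle=0,\qquad
 \langle\Psi,\bar\Psi\rangle=\tfrac12e^u-2\phi_3\bar\phi_3=\tfrac12h^2,\\
 \langle\tilde N,G\rangle=-\ip,\qquad
 \langle\tilde N,\bar\Psi\rangle=-2N_3\bar\phi_3 .
\end{gathered}
\end{equation}
Thus $\Psi,\bar\Psi,G$ is a basis. The vector $\bar\Psi\times\Psi$ is a multiple of
$G$, and its third component in \eqref{eq:cross} shows that it equals
$-\frac{\ip}2h^2G$. Pairing with the basis, we obtain $G\times\Psi=\ip\Psi$ and
$G\times\bar\Psi=-\ip\bar\Psi$.

\begin{Lemma}\label{lem:key}
Every non-vertical conformal timelike immersion satisfies
\begin{align}
 \Psi_{\bar z}&=\tfrac14h^2(G+\kappa\tilde N),\label{eq:first}\\
 G_z+\ip\,G\times G_z&=-(1+\ip\kappa)\Psi.\label{eq:second}
\end{align}
Consequently, $G$ is Lorentz harmonic if and only if
$\Theta=\big((1+\ip\kappa)\Psi\big)_{\bar z}$ is real.
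\end{Lemma}

\begin{proof}
By \eqref{eq:Gamma}, \eqref{eq:cross} and \eqref{eq:e3}, we have
$\Gamma(\bar\Phi,\Phi)=\frac14e^uN_3(N_2,N_1,\ip)$. Insert this into the first Gauss
formula and multiply the third component by $\ip$. The result is \eqref{eq:first}.
It gives
$\langle G_z,\bar\Psi\rangle=-\langle G,\overline{\Psi_{\bar z}}\rangle
=-\frac14h^2(1+\ip\kappa)$, and hence
\begin{equation}\label{eq:Gz}
 G_z=-\tfrac12(1+\ip\kappa)\Psi-2h^{-2}\langle\Psi_z,G\rangle\bar\Psi .
\end{equation}
The map $X\mapsto X+\ip G\times X$ doubles $\Psi$ and annihilates $\bar\Psi$, which
proves \eqref{eq:second}. Finally, differentiate \eqref{eq:second} with respect to
$\bar z$. Since $G_{z\bar z}$ and $\ip G_{\bar z}\times G_z$ are real, we find
$G\times G_{z\bar z}=-\Im\Theta$.
\end{proof}

\begin{Remark}
For $H=0$, \eqref{eq:second} is the Kenmotsu type formula \cite{Kenmotsu, Magid} for
the dual surface in $\Min$, and the last assertion reduces to the harmonicity of its
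Gauss map \cite{Milnor}. Scalar counterparts of \eqref{eq:first} and
\eqref{eq:second} appear in the proof of \cite[Lemma 2.4]{AK}. For the Riemannian
metric, the tension field of the Gauss map for arbitrary $H$ was computed by
Figueroa \cite{Figueroa}.
\end{Remark}

\subsection{Characterization of timelike minimal surfaces}
Suppose that $\U$ is invertible. For $\mu=e^{\ip\theta}$, $\theta\in\R$, the $1$-form
$\alpha^\mu=U^\mu dz+V^\mu d\bar z$ of \cite{KK} is given by
\begin{align*}
 U^\mu&=\frac1{\U}\begin{pmatrix}
 \frac12(\U_z+e^{u/2}H_z)&-\mu^{-1}\U^2\\ \mu^{-1}B&-\frac12\U_z\end{pmatrix},\\
 V^\mu&=\frac1{\U}\begin{pmatrix}
 -\frac12\U_{\bar z}&-\mu\bar B\\ \mu\,\U^2&\frac12(\U_{\bar z}+e^{u/2}H_{\bar z})
 \end{pmatrix}.
\end{align*}
That $d+\alpha^\mu$ is a flat connection on $\D\times\ISU$ means that $\alpha^\mu$
takes values in
\[
 \isu=\left\{\begin{pmatrix}\ip p&\bar q\\ q&-\ip p\end{pmatrix}
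 \ \middle|\ p\in\R,\ q\in\C\right\}
\]
and that $U^\mu_{\bar z}-V^\mu_z+[V^\mu,U^\mu]=0$.

\begin{Theorem}[{\cite[Theorem 3.2]{KK}}]\label{thm:main}
For a conformal timelike immersion $f:\D\to\Nil$ with everywhere invertible Dirac
potential, the following are equivalent$:$
\begin{enumerate}
 \item The mean curvature $H$ vanishes identically.
 \item $\U$ is purely imaginary.
 \item For every $\mu$, $d+\alpha^\mu$ is a flat connection on $\D\times\ISU$.
 \item The normal Gauss map $G:\D\to\mathbb S^2_1$ is Lorentz harmonic.
\end{enumerate}
\end{Theorem}

In (4) it is understood that $G$ is defined, that is, $f$ is non-vertical; in
\cite{KK} this is a standing assumption. Under (1) it is automatic, because
$\U=\ip h/4$ is invertible.

\begin{proof}
$(1)\Leftrightarrow(2)$. The real part of $\U$ is $-\frac12He^{u/2}$.

\smallskip
$(1)\Rightarrow(4)$. Here $\kappa=0$, so $\Theta=\frac14h^2G$ is real and
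Lemma \ref{lem:key} applies.

\smallskip
$(3)\Rightarrow(2)$. The off-diagonal entries of $\alpha^\mu$ are conjugate. Comparing
the coefficients of $dz$ gives $-\U=\bar{\U}$.

\smallskip
$(1)\Rightarrow(3)$. The second Gauss formula reads
$\Psi_z=u_z\Psi+A\tilde N+\phi_3(\phi_2,\phi_1,0)$, so that
$\langle\Psi_z,G\rangle=-\ip A-\phi_3^2=4B$. Put $a=h_z/(2h)$. From
\eqref{eq:products}, \eqref{eq:first} and \eqref{eq:Gz} we obtain
\[
 \Psi_z=4a\Psi+4BG,\qquad \Psi_{\bar z}=\tfrac14h^2G,\qquad
 G_z=-\tfrac12\Psi-8Bh^{-2}\bar\Psi .
\]
Therefore
\[
 0=(\Psi_z)_{\bar z}-(\Psi_{\bar z})_z=2E\,\Psi+4B_{\bar z}G,\qquad
 E=(\log|h|)_{z\bar z}+\frac{h^2}{16}-\frac{16B\bar B}{h^2},
\]
and so $E=B_{\bar z}=0$. (These are the Gauss--Codazzi equations of the dual surface,
cf.\ \cite{Kiyohara}.) Since $\U=\ip h/4$, the matrices
\[
 U^\mu=\begin{pmatrix}a&-\mu^{-1}\U\\ \mu^{-1}B/\U&-a\end{pmatrix},\qquad
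 V^\mu=\begin{pmatrix}-\bar a&-\mu\bar B/\U\\ \mu\,\U&\bar a\end{pmatrix}
\]
define an $\isu$-valued form. Using $\U_z=2a\,\U$ and $\U_{\bar z}=2\bar a\,\U$, we get
\[
 U^\mu_{\bar z}-V^\mu_z+[V^\mu,U^\mu]=
 \begin{pmatrix}E&\mu\,\overline{B_{\bar z}}/\U\\
 \mu^{-1}B_{\bar z}/\U&-E\end{pmatrix}=0 .
\]

\smallskip
$(4)\Rightarrow(1)$. Suppose that $G$ is harmonic and that $\kappa\neq0$ on a nonempty
open set, to which we restrict. We write $\omega=\phi_3dz+\bar\phi_3d\bar z$ also for
$f^*\omega$, and set
\[
 n=1/N_3,\quad m=n^2-1,\quad t=\log|\kappa|,\quad
 \xi=\kappa\omega+*\omega,\quad \eta=\kappa\omega-*\omega .
\]

\emph{Step 1: $\xi$ is closed and $\eta=n\,dt$.}
The $dz$-coefficient of $\xi$ is the third component of $(1+\ip\kappa)\Psi$. Since
$\Theta$ is real, $\xi$ is closed. Next, $\langle\Theta,\Psi\rangle=0$ because $\Psi$
is null. Conjugating, and using \eqref{eq:first} and \eqref{eq:products}, we get
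\[
 0=\langle\Theta,\bar\Psi\rangle
 =\tfrac12h^2\big(\ip\kappa_{\bar z}-(1+\ip\kappa)\kappa N_3\bar\phi_3\big).
\]
Thus $n\,t_{\bar z}=(\kappa+\ip)\bar\phi_3$, which says that $n\,dt=\eta$.

\emph{Step 2: $n$ and $t$ are local coordinates.}
By \eqref{eq:cross} and \eqref{eq:e3},
\begin{gather*}
 d\omega=-dx_1\wedge dx_2=\tfrac{\ip}2e^uN_3\,dz\wedge d\bar z\neq0,\\
 \omega\wedge*\omega=-2\ip\phi_3\bar\phi_3\,dz\wedge d\bar z=-\frac mn\,d\omega .
\end{gather*}
As $\xi+\eta=2\kappa\omega$ and $n\,dt\wedge\omega=\omega\wedge*\omega$, Step 1 gives
\begin{gather*}
 dn\wedge dt=d(\xi+\eta)=2\kappa(dt\wedge\omega+d\omega)
 =\frac{2\kappa}{n^2}\,d\omega\neq0,\\
 \xi\wedge dt=\frac1n\,\xi\wedge\eta=-\frac{2\kappa}n\,\omega\wedge*\omega
 =m\,dn\wedge dt .
\end{gather*}
Hence we may restrict to a rectangle in the coordinates $(n,t)$ on which $m\neq0$.
There $\xi=m\,dn+r\,dt$, and $r$ depends only on $t$ because $\xi$ is closed.

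\emph{Step 3: the contradiction.}
The third component of \eqref{eq:second} says that
$*(\xi-dn)=G_2\,dG_1-G_1\,dG_2$. Since $G_1^2-G_2^2=m$, the form
\[
 \tau=\frac1m*(\xi-dn)=\frac12\,d\log\left|\frac{G_1-G_2}{G_1+G_2}\right|
\]
is closed. We now write it in the coordinates $(n,t)$. Put
$C=\frac12(\kappa^{-1}+\kappa)$ and $S=\frac12(\kappa^{-1}-\kappa)$. These are
functions of $t$ with $C_t=-S$. The definitions of $\xi$ and $\eta$, and Step 2, give
\[
 *\xi=C\xi+S\eta,\qquad *\eta=-S\xi-C\eta,\qquad
 \xi-dn=\frac{m-1}m\,\xi+\frac r{mn}\,\eta .
\]
Therefore $\tau=P\,dn+Q\,dt$ with
\[
 P=\frac{m-1}m\,C-\frac{rS}{mn},\qquad
 Q=\frac{m-1}{m^2}(Cr+Sn)-\frac{r(Sr+Cn)}{m^2n}.
\]
Fix $t$. Then $P_t$ and $Q_n$ are rational functions of $n$ which agree on an
interval, so they are the same rational function. As $n\to\infty$, the first tends to
$-S$, and the second tends to $0$ because $Q=O(1/n)$. Thus $S=0$, that is, $t=0$ on
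the whole rectangle. This is impossible for a coordinate, and so $H\equiv0$.
\end{proof}

\begin{Remark}\label{rm:converse}
\mbox{}
\begin{enumerate}
 \item In \cite{KK} the equivalence of (3) and (4) is obtained by treating
 $\alpha^\mu|_{\mu=1}$ as the Maurer--Cartan form of an $\ISU$-valued frame of $G$.
 As the proof of $(3)\Rightarrow(2)$ shows, this form is $\isu$-valued only when
 $H=0$. That argument therefore proves $(3)\Rightarrow(4)$, but it cannot be reversed
 unless (1) is already known. The construction in \cite{AK} gives \emph{some} minimal
 surface with a prescribed harmonic Gauss map, and does not exclude a non-minimal
 surface with the same Gauss map. Steps 1--3 exclude it.
 \item The equivalence of (1) and (4) holds for every non-vertical surface, since the
 invertibility of $\U$ was used there only to ensure $h\neq0$. No assumption on the
 sign of $h$ or on the topology of $\D$ is needed.
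\end{enumerate}
\end{Remark}

\section{Example}\label{sc:example}
The hyperbolic paraboloid $f=(y,\sin x,\frac12y\sin x)$, $|x|<\pi/2$, of
\cite[Section 6.1]{KK} gives a quick check of the signs. Here $e^u=\cos^2x$,
$N=-(\tan x,0,\sec x)$ and $h=1$, so that
\[
 \Psi=\tfrac12(\ip,\cos x,\sin x),\qquad G=(0,-\sin x,\cos x).
\]
One finds $\Psi_{\bar z}=\Psi_z=\frac14G$ and $G_z+\ip G\times G_z=-\Psi$. Hence
$H=0$, $B=1/16$ and $E=0$, and $G$ runs along a geodesic of $\mathbb S^2_1$.

\appendix
\section{Comparison with the spinor notation}\label{sc:dictionary}
This appendix is not used in the proof. It only confirms that
Theorem \ref{thm:main} is the statement of \cite{KK}.

In \cite[Section 2.4]{KK} one has
$e^{u/2}=2(\psi_2\bar\psi_2+\psi_1\bar\psi_1)$ and
$h=2(\psi_2\bar\psi_2-\psi_1\bar\psi_1)$ for spinors $\psi_1,\psi_2$, and the unit
normal has third component $-e^{-u/2}h$. The spinor expressions for $\phi_1,\phi_2$
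give $\bar\phi_1\phi_2-\bar\phi_2\phi_1=-\frac{\ip}2e^{u/2}h$. By \eqref{eq:cross},
our $N$ and $h$, and hence our $\U$ and $B$, are the ones used there.

In \cite[Section 3.1]{KK} the normal is projected stereographically to
$g=(N_1+\ip N_2)/(1-N_3)$ and then lifted to
\[
 \frac{(2\operatorname{Re}g,\ 2\Im g,\ 1-g\bar g)}{1+g\bar g}
 =-\frac1{N_3}(N_1,N_2,1)
\]
in the Minkowski space of signature $(+,-,+)$. Interchanging the first two
coordinates is an isometry onto our $\Min$, and it takes this map to $G$.

Finally, in \cite[Section 3.2]{KK} the potential is written as
$\U=\tilde\epsilon e^{w/2}$ with $\tilde\epsilon^2=1$. Substituting
$\tilde\epsilon e^{-w/2}=1/\U$ and $dw=2\,d\U/\U$ into the matrices given there yields
our $U^\mu$ and $V^\mu$.

\end{document}
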